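# Sign-changing transmission problems on Lipschitz interfaces beyond the Fredholm condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhellal and Pankrashkin proved that $-\nabla\cdot h\nabla$, with $h$ jumping from $1$ to $\mu$ across a Lipschitz interface, is self-adjoint with compact resolvent if a shifted Neumann–Poincaré operator is Fredholm of index zero. We replace this condition by a necessary and sufficient one, and prove their conjecture on deficiency indices. We then drop the Fredholm hypothesis. In dimensions two and three, for every Lipschitz interface and almost every $\mu$, limiting absorption yields a self-adjoint realization with compact resolvent and Weyl asymptotics. In every dimension $n\ge4$ this is false: there is a Lipschitz interface for which, on an interval of contrasts, every self-adjoint realization has spectrum $\mathbb R$.

## 1. Introduction

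Let $n\ge2$, and let $\Omega_-$ and $\Omega$ be non-empty bounded Lipschitz open sets in $\mathbb R^n$ with $\overline{\Omega_-}\subset\Omega$. Put $\Omega_+=\Omega\setminus\overline{\Omega_-}$ and $\Sigma=\partial\Omega_-$. We do not assume that $\Sigma$ is connected. The unit normal $\nu$ points into $\Omega_+$, and $\gamma$ is the trace on $\Sigma$. Let $h_\mu=1$ on $\Omega_+$ and $h_\mu=\mu$ on $\Omega_-$. We write $u_\pm=u|_{\Omega_\pm}$, and $\Delta_\circ$ for the Laplacian taken separately on the two sides.

For $s\in[1,\frac32]$ and $\mu\in\mathbb R\setminus\{0,1\}$ define
$$\mathcal D_s=\{u\in H_0^1(\Omega): u_\pm\in H^s(\Omega_\pm),\ \Delta_\circ u\in L^2(\Omega)\},$$
$$A_s(\mu)u=-h_\mu\Delta_\circ u,\qquad \operatorname{dom}A_s(\mu)=\{u\in\mathcal D_s:\partial_\nu u_+=\mu\,\partial_\nu u_-\}.$$
This operator is densely defined and symmetric in $L^2(\Omega)$. It commutes with complex conjugation, so its deficiency indices are equal. Put
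$$\mathcal X_s=H^{s-3/2}(\Sigma),\qquad \lambda=\frac{\mu+1}{2(\mu-1)},\qquad K'\phi(x)=\mathrm{p.v.}\!\int_\Sigma\frac{\nu(x)\cdot(x-y)}{|\mathbb S^{n-1}|\,|x-y|^n}\phi(y)\,d\sigma(y).$$
Our convention is $\operatorname{ind}=\dim\ker-\operatorname{codim}\operatorname{ran}$.

### Previous results

The best result I know for general Lipschitz interfaces is due to Benhellal and Pankrashkin [BP]:

> If $\Sigma$ is connected and $K'-\lambda$ is Fredholm of index zero on $\mathcal X_s$, then $A_s(\mu)$ is self-adjoint with compact resolvent.

For $n=2$ and $1<s<\frac32$ they need an extra hypothesis on the single layer operator. In their final remark they conjecture that, for any Fredholm index, $A_s(\mu)$ is closed and its deficiency indices are given by that index.

More is known for special geometries.

- For smooth interfaces, self-adjointness and limiting absorption are studied in [BDR, CPP, Ng, MP]. Weyl's law, asked for in [MMV], is proved in a smooth setting in [CdV].
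- For isolated corners and conical tips, self-adjoint extensions and limiting absorption in the non-Fredholm range are studied in [BDR, CCN, Pe, BCR]. These works use the explicit singular functions.
- At the single value $\mu=-1$, Pankrashkin [Pa] recently found smooth interfaces in $\mathbb R^3$ for which the spectrum is $\mathbb R$.

### New results

Let
$$\mathcal G=\{\nu\cdot\gamma\nabla w: w\in H^2(\mathbb R^n)\}\subset L^2(\Sigma),$$
with the quotient norm. For smooth $\Sigma$ this is $H^{1/2}(\Sigma)$. Define
$$\mathcal R=\mathcal G\cap(K'-\lambda)\mathcal X_s,\qquad \alpha=\dim\ker\big((K'-\lambda)|_{\mathcal X_s}\big),\qquad\beta=\dim\mathcal G/\mathcal R,$$
with dimensions in $\mathbb N_0\cup\{\infty\}$.

**Theorem A.** Let $n\ge2$, $s\in[1,\frac32]$ and $\mu\in\mathbb R\setminus\{0,1\}$.

(a) $A_s(\mu)$ is closed if and only if $\alpha<\infty$ and $\mathcal R$ is closed in $\mathcal G$. Both deficiency indices then equal $\beta-\alpha$. If they are finite, every self-adjoint extension has compact resolvent.

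(b) $A_s(\mu)$ is self-adjoint if and only if $\alpha=\beta<\infty$. Its resolvent is then compact.

(c) If $K'-\lambda$ is semi-Fredholm on $\mathcal X_s$, then $A_s(\mu)$ is closed and both deficiency indices equal $-\operatorname{ind}(K'-\lambda)$.

(d) For all $\mu$ outside a meagre set, $A_1(\mu)$ is self-adjoint if and only if $K'-\lambda$ is Fredholm on $H^{-1/2}(\Sigma)$.

Part (c) contains the theorem of [BP] and proves their conjecture, with the sign fixed by our convention. Part (b) also covers non-Fredholm cases. For example, on the unit sphere in $\mathbb R^3$, $K'$ acts on spherical harmonics of degree $l$ as $1/(4l+2)$. It is compact on $\mathcal X_1$, but maps $\mathcal X_1$ bijectively onto $\mathcal G$. Hence $A_1(-1)$ is self-adjoint, in agreement with [CPP].

The main result makes no assumption on $K'$. For non-real $\mu$ and $f\in L^2(\Omega)$, let $R(\mu)f\in H_0^1(\Omega)$ be the unique weak solution of $-\nabla\cdot h_\mu\nabla u=f$.

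**Theorem B.** Let $n\in\{2,3\}$ and let $\Sigma$ be any Lipschitz interface. For Lebesgue-almost every $\mu<0$ the following hold.

(a) The limits $R(\mu\pm i0)=\lim_{\varepsilon\downarrow0}R(\mu\pm i\varepsilon)$ exist in the operator norm of $L^2(\Omega)$.

(b) The operator $\frac12\big(R(\mu+i0)+R(\mu-i0)\big)$ is the inverse of a self-adjoint operator $\widehat A(\mu)$ with compact resolvent. The operator $\widehat A(\mu)$ extends every $A_s(\mu)$, and so equals $A_s(\mu)$ whenever the latter is self-adjoint.

(c) Let $c_n$ be $(2\pi)^{-n}$ times the volume of the unit ball. As $\Lambda\to\infty$, the eigenvalues $E_j$ of $\widehat A(\mu)$ satisfy
$$\#\{j:0<E_j<\Lambda\}\sim c_n|\Omega_+|\Lambda^{n/2},\qquad \#\{j:-\Lambda<E_j<0\}\sim c_n|\Omega_-|\,(\Lambda/|\mu|)^{n/2}.$$

The restriction on the dimension is sharp, and the exceptional set cannot be dropped.

**Theorem C.** For each $n\ge3$ there are a connected Lipschitz interface, smooth except at one point, and a non-empty open interval $I\subset(-\infty,-1)$ such that every self-adjoint extension of $A_{3/2}(\mu)$ has spectrum $\mathbb R$

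- for every $\mu\in I$, if $n\ge4$;
- for every $\mu$ in a dense $G_\delta$ subset of $I$, if $n=3$.

Thus one surface in $\mathbb R^3$ gives discrete spectrum for almost every $\mu\in I$, and spectrum $\mathbb R$ for Baire-generic $\mu\in I$.

### Results used

Let $\Phi$ be the fundamental solution of $-\Delta$ and $\mathcal S$ the associated single layer potential on $\Sigma$. Let $G$ and $G_\pm$ be the inverses of the Dirichlet Laplacians on $\Omega$ and $\Omega_\pm$. Besides textbook operator theory we use the following facts, where $s\in[1,\frac32]$.

**(F1)** The weak normal derivatives $u\mapsto\partial_\nu u_\pm$ are bounded from $\mathcal D_s$ to $\mathcal X_s$ [BGM, Cor. 5.7].

**(F2)** $G$ is bounded from $L^2(\Omega)$ to $H^{3/2}(\Omega)\cap H^2_{\rm loc}(\Omega)$. Harmonic extension is bounded from $H^\tau(\partial\Omega_\pm)$ to $H^{\tau+1/2}(\Omega_\pm)$ for $0\le\tau\le1$ [JK, BGM].

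**(F3)** The maps $\mathcal S:\mathcal X_1\to H^1_{\rm loc}(\mathbb R^n)$, $\gamma\mathcal S:\mathcal X_s\to H^{s-1/2}(\Sigma)$ and $K':\mathcal X_s\to\mathcal X_s$ are bounded, and
$$\partial_\nu(\mathcal S\phi)_\pm=(\mp\tfrac12-K')\phi.$$
The jump across $\Sigma$ of the double layer potential of an $L^2$ density is, up to sign, that density. For smooth $\Sigma$, $K'$ maps $H^{-1/2}(\Sigma)$ to $H^{1/2}(\Sigma)$, and $\mathcal S$ maps $H^{1/2}(\Sigma)$ to $H^2(\Omega_\pm)$ [V, Mc].

**(F4)** Let $H$ be self-adjoint and $Y$ Hilbert–Schmidt. At almost every real point, $Y(z-H)^{-1}Y^*$ has non-tangential limits from both half-planes in the Schatten class $\mathfrak S_{3/2}$. This is a case of Naboko's theorem [Na], which gives every $\mathfrak S_q$ with $q>1$. The case $q=2$ is classical in scattering theory.

## 2. Proof of Theorem A(a)–(c)

Fix a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{\Omega_-}$, and put
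$$T\phi=2\nabla\chi\cdot\nabla\mathcal S\phi+(\Delta\chi)\mathcal S\phi,\qquad Ng=\partial_\nu Gg .$$
By interior estimates for harmonic functions, $T:\mathcal X_s\to L^2(\Omega)$ is compact. The map $N:L^2(\Omega)\to\mathcal G$ is bounded. It is onto because $N(-\Delta(\chi w))=\partial_\nu w$ for $w\in H^2(\mathbb R^n)$.

**Lemma 1.** The map $\mathcal U(\phi,g)=\chi\mathcal S\phi+Gg$ is an isomorphism from $\mathcal X_s\oplus L^2(\Omega)$ onto $\mathcal D_s$. For $u=\mathcal U(\phi,g)$,
$$-\Delta_\circ u=g-T\phi,\qquad \partial_\nu u_\pm=(\mp\tfrac12-K')\phi+Ng,\tag{1}$$
$$\mu\,\partial_\nu u_--\partial_\nu u_+=(\mu-1)\big[(\lambda-K')\phi+Ng\big].\tag{2}$$

*Proof.* Boundedness and (1) follow from (F2) and (F3), and (2) follows from (1). By (1),
$$\phi=\partial_\nu u_--\partial_\nu u_+,\qquad g=-\Delta_\circ u+T\phi,$$
so $\mathcal U$ is injective. Given $u\in\mathcal D_s$, these formulas define $(\phi,g)\in\mathcal X_s\oplus L^2(\Omega)$, by (F1). The difference $u-\mathcal U(\phi,g)$ lies in $H_0^1(\Omega)$, is harmonic off $\Sigma$, and has no jump in its normal derivative. It is therefore harmonic in $\Omega$, hence zero. ∎

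Write $A=A_s(\mu)$. By (2), $\operatorname{dom}A=\mathcal UZ$, where $Z$ is the closed subspace
$$Z=\{(\phi,g):(K'-\lambda)\phi=Ng\}.$$
Consider the bounded operators $\pi,\Theta:Z\to L^2(\Omega)$ given by $\pi(\phi,g)=g$ and $\Theta=(A-i)\mathcal U$. By (1),
$$(\Theta-h_\mu\pi)(\phi,g)=-h_\mu T\phi-i\,\mathcal U(\phi,g).$$
This operator is compact by Rellich's theorem, and multiplication by $h_\mu$ is invertible. So $\Theta$ is semi-Fredholm exactly when $\pi$ is, with the same index.

Since $A$ is symmetric, $\Theta$ is injective. Its range $\operatorname{ran}(A-i)$ is closed exactly when $A$ is closed. Therefore
$$A\text{ is closed}\iff\pi\text{ is semi-Fredholm}.\tag{3}$$
In that case the deficiency indices equal $-\operatorname{ind}\pi\ge0$, and in particular $\dim\ker\pi<\infty$.

Now $\dim\ker\pi=\alpha$ and $\operatorname{ran}\pi=N^{-1}(\mathcal R)$. Since $N$ is a bounded surjection onto $\mathcal G$, the range of $\pi$ has codimension $\beta$, and it is closed exactly when $\mathcal R$ is. This gives the first two assertions of (a).

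If the deficiency indices are finite, the resolvent at $i$ of any self-adjoint extension agrees with the compact operator $\mathcal U\Theta^{-1}$ on a closed subspace of finite codimension. This completes (a). Part (b) follows, because the range of a bounded operator is closed if it has finite codimension.

For (c) we first show that $\mathcal G$ is dense in $\mathcal X_s$. Suppose $\psi\in L^2(\Sigma)$ annihilates $\mathcal G$. For $X\notin\Sigma$, take $w\in C_c^\infty(\mathbb R^n)$ equal to $\Phi(\cdot-X)$ near $\Sigma$. This shows that the double layer potential of $\psi$ vanishes off $\Sigma$, so $\psi=0$ by (F3). Thus $\mathcal G$ is dense in $L^2(\Sigma)$, and hence in $\mathcal X_s$.

Let $K'-\lambda$ be semi-Fredholm, with range $\mathcal Y$. Then $\mathcal R=\mathcal G\cap\mathcal Y$ is closed in $\mathcal G$. The natural map $\mathcal G/\mathcal R\to\mathcal X_s/\mathcal Y$ is injective with dense range, so $\beta=\operatorname{codim}\mathcal Y$. Hence $\pi$ is semi-Fredholm with the same index as $K'-\lambda$, and (3) gives (c). ∎

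## 3. The energy space and Theorem A(d)

We use Poincaré's variational formulation; see [KPS]. Let $\mathcal H=H_0^1(\Omega)$ and
$$D_\pm(u,v)=\int_{\Omega_\pm}\nabla u\cdot\nabla\bar v,\qquad (u,v)=D_+(u,v)+D_-(u,v).$$
Define a self-adjoint contraction $W$ on $\mathcal H$ by
$$(Wu,v)=D_+(u,v)-D_-(u,v).$$
There is an orthogonal decomposition
$$\mathcal H=H_0^1(\Omega_+)\oplus H_0^1(\Omega_-)\oplus\mathfrak h,$$
where $\mathfrak h$ consists of the functions harmonic off $\Sigma$. The trace $\gamma:\mathfrak h\to H^{1/2}(\Sigma)$ is an isomorphism. Since $W=\pm1$ on $H_0^1(\Omega_\pm)$, $W$ commutes with the orthogonal projection $P$ onto $\mathfrak h$.

Let $\iota:\mathcal H\to L^2(\Omega)$ be the embedding, and put
$$\mathcal K=\tfrac12W|_{\mathfrak h},\qquad J=\iota|_{\mathfrak h}.$$
By Lemma 1, $\phi\mapsto u_\phi=\mathcal U(\phi,T\phi)$ is an isomorphism from $\mathcal X_1$ onto $\mathfrak h$. Green's formula and (1) give
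$$(u_\phi,v)=\langle\phi,\gamma v\rangle,\qquad(\mathcal Ku_\phi,v)=\langle(K'-NT)\phi,\gamma v\rangle.\tag{4}$$
So the self-adjoint operator $\mathcal K$ is similar to a compact perturbation of $K'$ on $\mathcal X_1$.

The form $D_++\mu D_-$ is represented on $\mathcal H$ by
$$L_\mu=\tfrac{1+\mu}2+\tfrac{1-\mu}2W=(\mu-1)(\lambda-\tfrac12W).$$
For non-real $\mu$ we have $R(\mu)=\iota L_\mu^{-1}\iota^*$. For real $\mu\ne0,1$, the equation $L_\mu u=\iota^*f$ says exactly that $u\in\operatorname{dom}A_1(\mu)$ and $A_1(\mu)u=f$. Since $\mathcal H$ is separable, $L_\mu$ is injective for all but countably many $\mu$.

*Proof of Theorem A(d).* If $K'-\lambda$ is Fredholm on $\mathcal X_1$, its index is zero by (4), and part (c) applies.

For the converse we use a category argument of the kind introduced by Gordon and by del Rio, Makarov and Simon for rank-one perturbations. For $M\in\mathbb N$ consider the closed set
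$$\mathcal F_M=\{\lambda\in\mathbb R:\ \|(\lambda+i\varepsilon-\tfrac12W)^{-1}\iota^*\|\le M\text{ for all }\varepsilon>0\}.$$
For $\lambda\in\mathcal F_M$, the spectral measure of $\iota^*f$ with respect to $\frac12W$ gives $[\lambda-\varepsilon,\lambda+\varepsilon]$ mass at most $2M^2\varepsilon^2\|f\|^2$. It therefore vanishes on any open interval contained in $\mathcal F_M$. Since $\operatorname{ran}\iota^*$ is dense, such an interval misses $\operatorname{spec}\frac12W$. So $\mathcal F_M\cap\operatorname{spec}\frac12W$ is nowhere dense.

Suppose $L_\mu$ is injective and $A_1(\mu)$ is self-adjoint. By (b), $A_1(\mu)$ has compact resolvent, so it is bijective. The closed graph theorem gives a bounded $B:L^2(\Omega)\to\mathcal H$ with $\iota^*=L_\mu B$. Hence $\lambda\in\mathcal F_M$ for $M\ge|\mu-1|\,\|B\|$.

Outside a meagre set of $\mu$, self-adjointness therefore forces $\lambda\notin\operatorname{spec}\mathcal K$. Then $K'-\lambda$ is Fredholm by (4). ∎

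## 4. A Hilbert–Schmidt estimate

By (F2), $J$ factors as
$$\mathfrak h\to H^{1/2}(\Sigma)\hookrightarrow L^2(\Sigma)\to H^{1/2}(\Omega_+)\oplus H^{1/2}(\Omega_-)\hookrightarrow L^2(\Omega).$$
In dimension $d$, the embedding $H^{1/2}\hookrightarrow L^2$ has singular values $O(j^{-1/(2d)})$. Hence
$$s_j(J)=O(j^{-3/4})\quad(n=2),\qquad s_j(J)=O(j^{-5/12})\quad(n=3).\tag{5}$$
In particular $J$ is Hilbert–Schmidt for $n=2$. For $n=3$ this fails even for a sphere. The next proposition is the key step. It holds although $\mathcal K$ is in general not compact.

**Proposition 2.** For every Lipschitz interface in $\mathbb R^3$, the operator $J\mathcal K$ is Hilbert–Schmidt.

*Proof.* Constants $C$ below do not depend on the points $X,p,q$.

**Step 1: reproducing kernels.** For $X\in\Omega\setminus\Sigma$ define $k_X\in\mathfrak h$ by $v(X)=(v,k_X)$ for all $v\in\mathfrak h$. Parseval's identity gives
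$$4\|J\mathcal K\|_{\mathfrak S_2}^2=\int_\Omega\|Wk_X\|_{\mathcal H}^2\,dX.$$
Write $\Phi_X=\Phi(\cdot-X)$. By (4),
$$\langle\phi,\gamma k_X\rangle=u_\phi(X)=\chi(X)\langle\phi,\gamma\Phi_X\rangle+(GT\phi)(X).$$
Since $|Gg|\le\Phi*|g|$ and $\Phi\in L^2_{\rm loc}(\mathbb R^3)$, the map $G:L^2\to L^\infty$ is bounded. Thus
$$\|\gamma k_X-\chi(X)\gamma\Phi_X\|_{H^{1/2}(\Sigma)}\le C.$$
In particular $\|k_X\|_{\mathcal H}$ is bounded outside any neighbourhood of $\Sigma$.

By compactness it suffices to integrate over a small ball $B$ centred on $\Sigma$. We may assume that $\chi=1$ on $3B$ and that, in suitable orthonormal coordinates $(x,t)\in\mathbb R^2\times\mathbb R$,
$$\Omega_\pm\cap3B=\{\pm(t-\varphi(x))>0\}\cap3B,$$
with $\varphi$ Lipschitz and compactly supported.

Let $X\in B\setminus\Sigma$ and $U\in\mathcal H$. We have $Wk_X=PWU+W(k_X-PU)$ and $\gamma PU=\gamma U$. Therefore
$$\|Wk_X\|_{\mathcal H}\le\|WU\|_{\mathcal H}+C\|\gamma(\Phi_X-U)\|_{H^{1/2}(\Sigma)}+C.\tag{6}$$

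**Step 2: flattening.** We use the regularized flattening of Nečas and Dahlberg–Kenig–Stein. With $\eta$ the standard Gaussian density on $\mathbb R^2$, put
$$\psi(x,t)=\int_{\mathbb R^2}\varphi(x-\kappa tz)\eta(z)\,dz,\qquad F(x,t)=(x,t+\psi(x,t)).$$
Choose $\kappa>0$ so small that $|\partial_t\psi|\le\frac12$. Then $F$ is a bi-Lipschitz map of $\mathbb R^3$ onto itself, smooth for $t\neq0$. It sends $\{\pm t>0\}$ onto $\{\pm(t-\varphi(x))>0\}$. Define
$$\mathcal I(p)=\int_{\mathbb R^3}\left(\frac{|F'(q)-F'(p)|^2}{|q-p|^4}+\frac{|F(q)-F(p)-F'(p)(q-p)|^2}{|q-p|^6}\right)dq .$$
We claim that
$$\int_{\mathbb R^3}\mathcal I(p)\,dp\le C\|\nabla\varphi\|_{L^2(\mathbb R^2)}^2<\infty.\tag{7}$$
This is an estimate of Dorronsoro type, and it follows from Plancherel's theorem. Indeed,
$$\hat\psi(\xi',\xi_3)=\frac{\hat\varphi(\xi')}{\kappa|\xi'|}\exp\Big(-\frac{\xi_3^2}{2\kappa^2|\xi'|^2}\Big).$$
Thus $\psi\in L^2(\mathbb R^3)$ and $\int|\xi|^3|\hat\psi|^2d\xi=C\|\nabla\varphi\|_{L^2}^2$. Substituting $q=p+y$, the left side of (7) becomes
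$$\int|\hat\psi(\xi)|^2\int\left(\frac{|\xi|^2|e^{i\xi\cdot y}-1|^2}{|y|^4}+\frac{|e^{i\xi\cdot y}-1-i\xi\cdot y|^2}{|y|^6}\right)dy\,d\xi .$$
The inner integral converges, and by scaling it is a constant times $|\xi|^3$. This proves (7).

**Step 3: an image charge.** Write $X=F(p)$, so that $p\notin\{t=0\}$. Let $Y=F'(p)p$, and let $Y^*$ be its mirror image in the plane $\Pi=F'(p)\{t=0\}$.

The function $\min(\Phi_Y,\Phi_{Y^*})$ is Lipschitz, even with respect to $\Pi$, and harmonic off $\Pi$. Its two one-sided derivatives along a fixed normal to $\Pi$ add up to zero. Put
$$V(q)=\min(\Phi_Y,\Phi_{Y^*})\big(F'(p)q\big),$$
and write $\mathsf M[Q]=|\det Q|\,(Q^{\mathsf T}Q)^{-1}$ for an invertible matrix $Q$. Green's formula and a linear change of variables give
$$\int_{\mathbb R^3}\operatorname{sgn}(q_3)\,\mathsf M[F'(p)]\nabla V\cdot\nabla\bar v\,dq=0\tag{8}$$
for all compactly supported $v\in H^1(\mathbb R^3)$. Moreover,
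$$|V(q)|\le C|q-p|^{-1},\qquad|\nabla V(q)|\le C|q-p|^{-2}.$$

Fix a real $\zeta\in C_c^\infty(3B)$ equal to $1$ on $2B$. We apply (6) with $U=\zeta\,(V\circ F^{-1})$.

In $(WU,v)$, move $\zeta$ onto $v$. The error is at most $C\|v\|_{\mathcal H}$, because $\operatorname{supp}\nabla\zeta$ stays away from $X$. Changing variables and subtracting (8) gives
$$(WU,v)=\int\operatorname{sgn}(q_3)\big(\mathsf M[F'(q)]-\mathsf M[F'(p)]\big)\nabla V\cdot\nabla\overline{(\zeta v)\circ F}\,dq+O(\|v\|_{\mathcal H}).$$
The matrices $F'(q)$ lie in a compact convex set of invertible matrices, on which $\mathsf M$ is Lipschitz. By Cauchy–Schwarz,
$$\|WU\|_{\mathcal H}^2\le C(1+\mathcal I(p)).\tag{9}$$

**Step 4: the trace error.** Let $\Omega'$ be the one of $\Omega_\pm$ that does not contain $X$. On the half-space not containing $p$ we have $V(q)=\Phi(F'(p)(q-p))$. So on $\Omega'$,
$$\Phi_X-U=(1-\zeta)\Phi_X+\zeta\,(e\circ F^{-1}),$$
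where
$$e(q)=\Phi\big(F(q)-F(p)\big)-\Phi\big(F'(p)(q-p)\big).$$
Both arguments of $\Phi$ have length comparable to $|q-p|$. On an annulus with radii comparable to $r$, the map $\nabla\Phi$ has Lipschitz constant $O(r^{-3})$. Hence $|e(q)|\le C|q-p|^{-1}$ and
$$|\nabla e(q)|\le C\frac{|F'(q)-F'(p)|}{|q-p|^2}+C\frac{|F(q)-F(p)-F'(p)(q-p)|}{|q-p|^3}.$$
The trace theorem in $\Omega'$ now gives
$$\|\gamma(\Phi_X-U)\|^2_{H^{1/2}(\Sigma)}\le C(1+\mathcal I(p)).\tag{10}$$

By (6), (9) and (10), $\|Wk_X\|_{\mathcal H}^2\le C\big(1+\mathcal I(F^{-1}X)\big)$. This is integrable over $B$ by (7). ∎

## 5. Proof of Theorem B

**(a)** Use the decomposition of $\mathcal H$ and the identity
$$\frac1{\lambda-k}=\frac1\lambda+\frac k{\lambda^2}+\frac{k^2}{\lambda^2(\lambda-k)}.$$
For non-real $\mu$ they give
$$R(\mu)=G_+\oplus\mu^{-1}G_-+\frac{\lambda JJ^*+J\mathcal KJ^*+Q(\lambda)}{(\mu-1)\lambda^2},\tag{11}$$
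where
$$Q(\lambda)=J\mathcal K(\lambda-\mathcal K)^{-1}(J\mathcal K)^*.$$
The operator $J\mathcal K$ is Hilbert–Schmidt, by (5) for $n=2$ and by Proposition 2 for $n=3$. So (F4) applies to $Q$. The Möbius map $\mu\mapsto\lambda$ preserves null sets and non-tangential approach. This proves (a).

From now on we also exclude $\mu=-1$ and the countably many $\mu$ with $\ker L_\mu\ne0$.

**(b)** Put $\widehat R=\frac12(R(\mu+i0)+R(\mu-i0))$. It is compact, being a norm limit of compact operators. It is self-adjoint because $R(\bar z)=R(z)^*$.

Passing to the limit in distributions on $\Omega\setminus\Sigma$ gives $-h_\mu\Delta_\circ\widehat Rf=f$. So $\widehat R$ is injective, and $\widehat A(\mu)=\widehat R^{-1}$ is self-adjoint with compact resolvent.

Let $u\in\operatorname{dom}A_1(\mu)$. Then
$$R(\mu\pm i\varepsilon)A_1(\mu)u=\iota L_{\mu\pm i\varepsilon}^{-1}L_\mu u .$$
We have $L_{\mu\pm i\varepsilon}=L_\mu\pm\frac{i\varepsilon}2(1-W)$. Hence $L_{\mu\pm i\varepsilon}^{-1}L_\mu$ is a function of $W$ of modulus at most $1$. Since $\ker L_\mu=0$, it tends strongly to the identity by dominated convergence. Therefore $\widehat RA_1(\mu)u=u$, and so $A_s(\mu)\subset A_1(\mu)\subset\widehat A(\mu)$.

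**(c)** We show that the boundary values of the last term in (11) have singular values $o(j^{-2/n})$. For $JJ^*$ and $J\mathcal KJ^*$ this follows from (5).

For $n=3$, (F4) gives $Q(\lambda\pm i0)\in\mathfrak S_{3/2}$, so its singular values are $o(j^{-2/3})$.

For $n=2$, the singular value decomposition and (5) give $J=J_1J_2$, with $s_j(J_1)=j^{-1/5}$ and $J_2$ Hilbert–Schmidt. Apply (F4) with $Y=J_2\mathcal K$. For almost every $\lambda$,
$$s_j\big(Q(\lambda\pm i0)\big)=O(j^{-2/3-2/5})=o(j^{-1}).$$

Thus $\widehat R-G_+\oplus\mu^{-1}G_-$ is self-adjoint with singular values $o(j^{-2/n})$. Let $n_\pm(t,S)$ count the eigenvalues of $\pm S$ above $t>0$. By the Weyl–Ky Fan inequality
$$n_\pm(t_1+t_2,S_1+S_2)\le n_\pm(t_1,S_1)+n_\pm(t_2,S_2),$$
such a perturbation does not change $\lim_{t\downarrow0}t^{n/2}n_\pm(t,\cdot)$. Weyl's law for the Dirichlet Laplacians on $\Omega_\pm$ now gives (c). ∎

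## 6. Proof of Theorem C

We construct smooth bumps on a hyperplane that trap a mode at a prescribed contrast. We then insert many small copies into one interface. Rescaled insertions are used for other purposes by Chandler-Wilde and Spence and in [CS]. The reflection arguments are in the spirit of the T-coercivity method and of [Ng].

Let $n\ge3$ and write $X=(x,t)\in\mathbb R^{n-1}\times\mathbb R$. For real $\varphi\in C_c^\infty(\mathbb R^{n-1})$, let $\Gamma$ be its graph and $U_\pm=\{\pm(t-\varphi(x))>0\}$. In the next lemma, $h_\mu$, $\nu$, $\Delta_\circ$, $D_\pm$, $W$ and $L_\mu$ refer to $U_\pm$. The balls $B_r\subset\mathbb R^n$ are centred at $0$.

**Lemma 3.** There is a non-empty open interval $I_0\subset(-\infty,-1)$ with the following property. For each $\mu_0\in I_0$ there are an integer $M\ge1$ and a function $\varphi=\varphi_{\mu_0}$, with $|\nabla\varphi|\le1$ and with $\Gamma$ equal to $\{t=0\}$ outside $B_M$, such that the following holds.

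For all $\ell\ge M$ and all real $\mu,\varepsilon$ with $|\mu-\mu_0|+|\varepsilon|\le1/M$, there is a non-zero $u\in H^1(\mathbb R^n)$, compactly supported in $B_{2\ell}$, with $u_\pm\in H^2(U_\pm)$, with $\partial_\nu u_+=\mu\partial_\nu u_-$, and with
$$\|(-h_\mu\Delta_\circ-\varepsilon)u\|_{L^2}\le M\big(|\mu-\mu_0-\varepsilon|+\varepsilon^2+\ell^{-18}\big)\|u\|_{L^2}.\tag{12}$$

*Proof.* Put $m=20$. Let $\mathcal V\subset\dot H^1(\mathbb R^n)$ consist of the functions that are multiplied by $e^{im\vartheta}$ under rotation by the angle $\vartheta$ in the $(x_1,x_2)$-plane. The angular derivative gives the pointwise bound
$$m|v|/|X|\le|\nabla v|\qquad(v\in\mathcal V).\tag{13}$$

Fix a non-zero radial smooth function $\varphi_*\ge0$ supported in $|x|<m/(n-2+2m)$. Take $\varphi=\theta\varphi_*$ with $|\theta|\le\theta_0$, where $\theta_0$ is small. The forms $D_\pm$ are invariant under the rotations. So $W$ acts on $\mathcal V$, and weak equations with this symmetry need only be tested on $\mathcal V$.

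Let $\mathcal V_0$ be the orthogonal complement in $\mathcal V$ of the functions vanishing on $\Gamma$. Its elements are harmonic off $\Gamma$.

**Step 1: $W|_{\mathcal V_0}$ is compact.** Take $b\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and set
$$\Psi(x,t)=(x,t)+b(t)\big[\varphi(x)e_n+t(\nu(x)-e_n)\big],$$
where $\nu(x)$ is the normal at $(x,\varphi(x))$. For small $\theta_0$ this is a diffeomorphism, equal to the identity outside $B_1$.

Conjugating $(x,t)\mapsto(x,-t)$ by $\Psi$ gives a smooth involution $\rho$ that exchanges $U_\pm$ and fixes $\Gamma$ pointwise. It is the flat reflection outside $B_1$. On $\Gamma$, its differential is the orthogonal reflection in the tangent plane.

For $u,v\in\mathcal V_0$, orthogonality to functions with zero trace gives
$$(Wu,v)=D_+(u\circ\rho,v)-D_-(u,v\circ\rho)=\int_{U_-}(\mathsf M[\rho']-1)\nabla u\cdot\nabla\overline{v\circ\rho}.$$
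Hence $\|Wu\|\le C\|(\mathsf M[\rho']-1)\nabla u\|_{L^2(U_-)}$. The matrix $\mathsf M[\rho']-1$ is continuous, compactly supported and zero on $\Gamma$. Along a weakly null sequence in $\mathcal V_0$, the gradients tend to zero locally uniformly off $\Gamma$. Compactness follows.

**Step 2: eigenvalues.** For a trace $g$ of a function in $\mathcal V$ on $\{t=0\}$, let $d_\pm^\theta(g)$ be the minimum of
$$\int_{\pm t>0}\big(|\nabla_xv-\theta\nabla\varphi_*\,\partial_tv|^2+|\partial_tv|^2\big)$$
over $v\in\mathcal V$ with trace $g$. Flattening $\Gamma$ by a vertical shear gives
$$w(\theta):=\|W|_{\mathcal V_0}\|=\sup_{g\ne0}\frac{|d_+^\theta(g)-d_-^\theta(g)|}{d_+^\theta(g)+d_-^\theta(g)}.$$
The forms for $\theta$ and $\theta'$ agree up to a factor $1+O(|\theta-\theta'|)$. So $w$ is continuous, and $w(0)=0$ by symmetry.

Now take $g$ to be the trace of
$$v_0=(x_1+ix_2)^m\big(|x|^2+(1+|t|)^2\big)^{-(n-2+2m)/2}.$$
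This function is harmonic for $t\ne0$, so it is the minimizer for $\theta=0$. Using it as a trial function for small $\theta$ makes an error $O(\theta^2)$. Hence $d_\pm^\theta(g)=d_+^0(g)\mp\theta c_*+O(\theta^2)$, where
$$c_*=2\operatorname{Re}\int_{t>0}\nabla\varphi_*\cdot\nabla_xv_0\,\partial_t\bar v_0=\int\varphi_*\big(|\nabla_xv_0|^2-|\partial_tv_0|^2\big)\Big|_{t=0+}dx .$$
The second equality uses
$$\operatorname{div}_x(2\operatorname{Re}\nabla_xv_0\,\partial_t\bar v_0)=\partial_t(|\nabla_xv_0|^2-|\partial_tv_0|^2).$$
At $t=0+$ we have $|\nabla_xv_0|\ge m|v_0|/|x|$ and $|\partial_tv_0|\le(n-2+2m)|v_0|$. By the choice of $\varphi_*$, it follows that $c_*>0$.

So $w$ takes every value in some interval $(0,w_0)$ with $w_0<1$. By Step 1, $w(\theta)$ or $-w(\theta)$ is an eigenvalue of $W$. Replacing $\theta$ by $-\theta$ changes the sign of $W$, up to unitary equivalence. Thus each $w\in(0,w_0)$ is an eigenvalue for some $\theta$.

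Put $I_0=\{\frac{w+1}{w-1}:0<w<w_0\}$. Fix $\mu_0\in I_0$ and a corresponding $\theta$. By Step 1, $L_{\mu_0}$ is self-adjoint and Fredholm on $\mathcal V$. Its kernel $\mathcal N$ is non-trivial.

**Step 3: decay.** Write $\langle X\rangle=1+|X|$ and let $0\le a<m$. Suppose $u\in\mathcal V$ satisfies
$$(L_{\mu_0}u,v)=\int(f\bar v+\mathbf f\cdot\nabla\bar v)\quad(v\in\mathcal V),\qquad\langle X\rangle^{a+1}f,\ \langle X\rangle^a\mathbf f\in L^2.$$
We claim that
$$\langle X\rangle^{a-1}u,\ \langle X\rangle^a\nabla u\in L^2.\tag{14}$$

Let $u^\flat(x,t)=u(x,-t)$. On $\{t>0\}$ put $p_1=u+\mu_0u^\flat$ and $p_2=u-u^\flat$. Let $\omega=\zeta\min(|X|,k)^a$, where $\zeta$ is a smooth radial cutoff equal to $0$ on $B_1$ and to $1$ outside $B_2$.

Test the equation with the even extension of $\omega^2p_1$. Test it also with $\omega^2p_2$, extended to $t<0$ by $-\mu_0^{-1}(\omega^2p_2)^\flat$. In each case the left side is $\int_{t>0}\nabla p\cdot\nabla(\omega^2\bar p)$, with $p=p_1$ or $p=p_2$. Its real part is $y^2-\|p\nabla\omega\|^2$, where $y=\|\nabla(\omega p)\|$ and the norms are in $L^2(\{t>0\})$.

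By (13), $\|\omega p/|X|\|\le y/m$. Hence $\|p\nabla\omega\|\le C+ay/m$, and the equation gives
$$y^2\le(C+ay/m)^2+C(1+y),$$
with $C$ independent of $k$. Since $a<m$, $y$ stays bounded as $k\to\infty$. This gives the weighted bounds for $p_1$ and $p_2$. As $\mu_0\neq-1$, both $u$ and $u^\flat$ are linear combinations of $p_1$ and $p_2$. So (14) holds.

**Step 4: a corrector.** Elements of $\mathcal N$ satisfy (14) with $a=19$. On $\mathcal N$ we have $D_+=-\mu_0D_-$, so $D_-$ is positive definite there. Diagonalizing $D_-$ against the $L^2$ product gives $u_0\in\mathcal N$ with $\|u_0\|_{L^2}=1$, and $c>0$, such that
$$\int u_0\bar v=c\,D_-(u_0,v)\qquad(v\in\mathcal N).$$
A dilation of $\mathbb R^n$ multiplies $c$ by the square of its factor and preserves $\|\nabla\varphi\|_\infty$. So we may assume $c=1$, with $B_1$ replaced by another fixed ball.

By the Fredholm alternative there is $u_1\in\mathcal V$ with
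$$(L_{\mu_0}u_1,v)=\int u_0\bar v-D_-(u_0,v)\qquad(v\in\mathcal V).$$
The right side is a bounded functional by (13). By Step 3, $u_1$ satisfies (14) with $a=17$. Writing $g_j=\partial_\nu(u_j)_-$, we have
$$\Delta_\circ u_0=0,\qquad -h_{\mu_0}\Delta_\circ u_1=u_0,$$
$$\partial_\nu(u_0)_+=\mu_0g_0,\qquad\partial_\nu(u_1)_+=\mu_0g_1+g_0.$$

Both functions are locally $H^2$ up to $\Gamma$ on each side. To see this, multiply by a cutoff, regard the relevant piece of $\Gamma$ as part of a smooth closed surface, and apply Lemma 1 with $s=1$. The left side of (2) lies in $H^{1/2}$, first for $u_0$ and then for $u_1$. So do $Ng$ and $K'\phi$, by (F3). Since $\lambda(\mu_0)\ne0$, we get $\phi\in H^{1/2}$, and (F3) gives the claim.

**Step 5: the quasimode.** Define
$$z_0=\frac{\mathbf 1_{U_+}(u_0-u_0\circ\rho)}{1+\mu_0},\qquad z_1=\frac{\mathbf 1_{U_+}(u_1-u_1\circ\rho)-z_0}{1+\mu_0}.$$
These functions vanish on $\overline{U_-}$, have $\partial_\nu(z_j)_+=g_j$, and satisfy (14) with $a=17$. Also $\Delta_\circ z_j\in L^2$. On bounded sets this follows from the $H^2$ regularity, and outside a ball $\rho$ is the flat reflection.

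With $\delta=\mu-\mu_0$, put
$$\tilde u=u_0+\varepsilon u_1+(\delta-\varepsilon)z_0+\delta\varepsilon z_1 .$$
Then $\partial_\nu\tilde u_+=\mu(g_0+\varepsilon g_1)=\mu\,\partial_\nu\tilde u_-$. Moreover,
$$(-h_\mu\Delta_\circ-\varepsilon)(u_0+\varepsilon u_1)=\varepsilon\delta\mu_0^{-1}\mathbf 1_{U_-}u_0-\varepsilon^2u_1.$$
For $|\delta|,|\varepsilon|\le1$ we have $|\delta\varepsilon|\le|\delta-\varepsilon|+\varepsilon^2$. Hence
$$\|(-h_\mu\Delta_\circ-\varepsilon)\tilde u\|_{L^2}\le C(|\delta-\varepsilon|+\varepsilon^2).$$

Finally let $u=\chi_0(X/\ell)\,\tilde u$, where $\chi_0\in C_c^\infty(B_2)$ is radial and equal to $1$ on $B_1$. For large $\ell$ the cutoff has zero normal derivative on $\Gamma$, so the transmission condition is preserved. By (14) with $a=17$, the commutator of the cutoff with $\Delta_\circ$ contributes $O(\ell^{-18})$ in $L^2$. Also $\|u\|_{L^2}\ge\frac12$ when $\ell$ is large and $\delta,\varepsilon$ are small. This gives (12) for $M$ large enough. ∎

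*Proof of Theorem C.* By Baire's theorem there are an integer $M$, a bounded open interval $I\subset I_0$ and a dense set $S\subset I$ such that Lemma 3 holds with this $M$ for all $\mu_0\in S$. Put $r_k=2^{-k}$ and choose finite sets $S_k\subset S$ as follows.

- If $n\ge4$, take $O(r_k^{-9/4})$ points such that every point of $I$ is at distance less than $r_k^{9/4}$ from $S_k$.
- If $n=3$, take $S_k=\{\mu_k\}$, where the sequence $(\mu_k)$ is dense in $I$.

To each $\mu_0\in S_k$ assign a ball of radius $2r_k^{7/8}$ with centre $(x_{k,\mu_0},0)$. For fixed $k$, these balls can be placed disjointly over a cube in $\mathbb R^{n-1}$ of side
$$4r_k^{7/8}\big\lceil(\#S_k)^{1/(n-1)}\big\rceil=O(r_k^{1/8}).$$
For $n\ge4$ this uses $\frac78-\frac9{4(n-1)}\ge\frac18$. The sides are summable. So, for $k_0$ large, the cubes with $k\ge k_0$ can be placed disjointly in any given neighbourhood of $0$, accumulating only at $0$.

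Start with a bounded smooth domain with connected boundary that coincides with $\{t<0\}$ near $0$. Replace the flat piece by the graph of
$$\sum_{k\ge k_0}\ \sum_{\mu_0\in S_k}r_k\,\varphi_{\mu_0}\Big(\frac{x-x_{k,\mu_0}}{r_k}\Big).$$
For large $k_0$ the summands have disjoint supports, so this function is $1$-Lipschitz and smooth away from $0$. This defines $\Omega_-$. Let $\Omega$ be a large ball.

Let $\mu\in I$ and $E\in\mathbb R$, and suppose that
$$\operatorname{dist}(\mu-Er_k^2,S_k)<r_k^{9/4}\quad\text{for infinitely many }k.\tag{15}$$
For large such $k$, apply Lemma 3 with the nearest $\mu_0\in S_k$, with $\varepsilon=Er_k^2$ and with $\ell=r_k^{-1/8}$. Rescale by $r_k$ and translate into the assigned ball. This gives a non-zero $v_k\in\operatorname{dom}A_{3/2}(\mu)$ with
$$\|(A_{3/2}(\mu)-E)v_k\|_{L^2}\le M\big(2r_k^{1/4}+E^2r_k^2\big)\|v_k\|_{L^2}.$$
Hence $E$ lies in the spectrum of every self-adjoint extension of $A_{3/2}(\mu)$.

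If $n\ge4$, condition (15) holds for all $\mu\in I$ and all $E\in\mathbb R$.

If $n=3$, then for each $E$ every tail of the sequence $\mu_k+Er_k^2$ is dense in $I$. So (15) holds on a dense $G_\delta$ subset of $I$. Intersect these sets over all rational $E$. For $\mu$ in the intersection the spectrum contains $\mathbb Q$, and hence equals $\mathbb R$. ∎
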